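\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{problem}[theo]{Problem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\pH}{{}^p\!H}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ch}{CC}

\begin{document}

\title[The metric Zariski conjecture]{The metric Zariski conjecture for isolated singularities with semisimple carousels}
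\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study isolated hypersurface singularities by means of a perverse sheaf on the tangent space, with Laurent polynomial coefficients. An ambient bi-Lipschitz equivalence between two singularities endows this sheaf with two commuting monodromies, one for each complex structure. We prove that either they coincide, or their quotient has a non-trivial Jordan block with eigenvalue $1$. As an application we prove the metric Zariski multiplicity conjecture, in every dimension, whenever one of the two germs has an isolated singularity with semisimple carousel monodromies. This includes all isolated singularities whose generic linear sections have Newton non-degenerate discriminants. The singular locus of the tangent cone may have any dimension, and the homeomorphism need not be subanalytic. Without semisimplicity the conjecture remains open.
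\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Zariski asked in \cite{Za} whether the embedded topological type of a reduced hypersurface germ determines its multiplicity. This is true for plane curves and for families of isolated singularities \cite{FP}, but counterexamples with isolated singularities have recently been announced \cite{OA1,OA2}. The metric version of the question is open. It predicts that two reduced germs $f,g:(\CC^n,0)\to(\CC,0)$ have the same multiplicity if a bi-Lipschitz homeomorphism of $(\CC^n,0)$ sends $V(f)$ onto $V(g)$. In that situation we say that $f$ and $g$ are \emph{ambient bi-Lipschitz equivalent}. No relation between the values of $f$ and $g$ is assumed; for bi-Lipschitz equivalence of functions the answer is positive \cite{RT}. For abstract equivalence in higher codimension it is negative \cite{BFSV}.

The usual approach, due to Fernandes and Sampaio \cite{FS}, reduces the problem to the irreducible components of the tangent cone. It succeeds when their Milnor fibres have non-zero Euler characteristic. Sampaio has recently treated components whose singular locus has dimension at most $2$, which settles the case $n\leq 4$ \cite{Sa26}. The conjecture is also known in multiplicity $2$ \cite{FJS}; see \cite{BP} for Brieskorn--Pham singularities. As explained in \cite{Sa26}, for larger singular loci the method needs degrees and Chern classes of strata which one does not know how to control. Assuming that $f$ has an isolated singularity does not help in this approach, since every homogeneous polynomial is the initial form of an isolated singularity.

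In this paper we keep the information which is lost on passing to the tangent cone. In order to state the result, put $\KK=\CC(\tau)$. For $1\leq k\leq n$ choose a generic $k$-dimensional subspace $H\subset\CC^n$, a generic linear form $\ell$ on it, and a small ball $B$ around the origin. For $\epsilon\neq 0$ much smaller than the radius of $B$, consider
$$C_k=\{z\in H\cap B:\ \ell(z)=\epsilon,\ f(z)\neq 0\},$$
with the rank one local system over $\KK$ whose monodromy around $V(f)$ is $\tau$. Turning $\epsilon$ around the origin gives an automorphism of the twisted cohomology of $C_k$. It is a linear version of L\^e's carousel \cite{Le}. We say that $f$ \emph{has semisimple carousels} if these $n$ automorphisms are semisimple.

\begin{theo}\label{th:main}
Let $f,g:(\CC^n,0)\to(\CC,0)$ be reduced germs which are ambient bi-Lipschitz equivalent. If $f$ has an isolated singularity with semisimple carousels, then $f$ and $g$ have the same multiplicity.
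\end{theo}

The hypothesis can be checked on plane curves. The discriminant of $(\ell,f|_H)$, taken with its multiplicities, is a plane curve germ whose Newton polygon is Teissier's Jacobian polygon \cite{Te}. It is \emph{non-degenerate} if the polynomials supported on the compact edges have no multiple factors other than monomials.

\begin{cor}\label{cor:main}
Let $f$ have an isolated singularity, and suppose that the discriminants of its generic linear sections of dimensions $2,\dots,n$ are non-degenerate. Then every reduced germ which is ambient bi-Lipschitz equivalent to $f$ has the multiplicity of $f$.
\end{cor}

Our invariant is the Verdier specialization $S_f$ of the universal rank one local system on the complement of $V(f)$. Scalar multiplication induces an automorphism $\eta$ of $S_f$. At a generic point it equals $\tau^d$, where $d$ is the multiplicity. The proof has four steps.
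\begin{enumerate}
\item An equivalence with $g$ gives a second automorphism $\eta'$ of $S_f$, which preserves all perverse subquotients (Section~\ref{sec:lip}). We want to prove $\eta=\eta'$.
\item The sheaf $S_f$ is glued from finitely many levels, corresponding to the regions $|f|\sim\|z\|^\rho$. The tangent cone is the first level. Each level is the Mellin transform of a weighted homogeneous perverse sheaf (Section~\ref{sec:levels}).
\item Since the singularity is isolated, the vanishing cycles beyond the last level are supported at the origin, where $\eta$ and $\eta'$ agree. If they agree on all levels deeper than $\rho$, then they agree on the vanishing cycles of the level $\rho$.
\item This bounds the nearby cycles of that level from above. A computation with characteristic cycles bounds them from below (Proposition~\ref{prop:ineq}). The two bounds are incompatible unless $\eta$ and $\eta'$ have the same eigenvalues on the level.
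\end{enumerate}
The outcome is Theorem~\ref{th:dich}, which holds for all isolated singularities: either $\eta=\eta'$, or $\eta'\eta^{-1}$ has a non-trivial Jordan block with eigenvalue $1$. Semisimplicity serves only to exclude the second possibility. We have not been able to exclude it in general, so we do not settle the full conjecture, even for isolated singularities.

Let us indicate where our tools come from. Limits of rescaled bi-Lipschitz maps are used as in \cite{Sa16}. The description of nearby cycles by a universal local system goes back to Beilinson \cite{Be}. Mellin transforms are studied in \cite{GL,LS}. The levels are a sheaf-theoretic form of the polar filtration of L\^e and Teissier, and are close to the slopes of \cite{Sab}. Proposition~\ref{prop:ineq} is modelled on the computation of the degree of microlocal $b$-functions in \cite{SKKO}.

\section{The twisted specialization of a germ}

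\subsection{Setting}\label{sec:setting}
Since the case of curves is classical, we assume $n\geq 3$. Put $\Lambda=\CC[\tau,\tau^{-1}]$, and let $\calL$ be the rank one local system of $\Lambda$-modules on $\CC^*$ with monodromy $\tau$. For a complex $F$ over $\Lambda$ and $c\in\CC^*$ we write
$$F_\KK=F\otimes_\Lambda\KK,\qquad F_c=F\otimes^L_\Lambda\Lambda/(\tau-c).$$

We use the middle perversity, with \cite{BBD,KS,Sch} as references. An irreducible conic Lagrangian variety $L$ gives the normal Morse complex $\mu_L(F)$ of a constructible complex $F$ at a generic point of $L$. Up to a shift it is the cohomology of a compact pair, so it commutes with flat extension of scalars. The complex $F$ is perverse if and only if all the $\mu_L(F)$ are concentrated in degree $0$, and it vanishes if and only if they all vanish. Over a field, $\dim\mu_L(F)$ is the multiplicity of $L$ in the characteristic cycle $\Ch(F)$ of a perverse sheaf $F$. In particular:
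\begin{itemize}
\item a morphism of perverse sheaves vanishes if it vanishes on every $\mu_L$;
\item a complex $F$ over $\Lambda$ is a torsion-free perverse sheaf if and only if every $F_c$ is perverse, and then every $\mu_L(F)$ is free.
\end{itemize}

We also use the Lipschitz regularity theorem \cite{Sa16}: a complex analytic germ which is bi-Lipschitz homeomorphic to a smooth one is smooth.

\subsection{Monodromic sheaves}
Consider a continuous action of $\RR/\ZZ$ on $\CC^n$ by bi-Lipschitz homeomorphisms fixing the origin. Let $a,pr:\RR\times\CC^n\to\CC^n$ be the action and the projection.

\begin{definition}
A complex $F$ is \emph{monodromic} for the action if the cohomology sheaves of $a^*F$ are constant on the lines $\RR\times\{z\}$.
\end{definition}

In this case there is a unique isomorphism $pr^*F\cong a^*F$ which is the identity at time $0$ \cite[\S 2.7]{KS}. Its value at time $1$ is the \emph{monodromy} of $F$. The monodromy commutes with every morphism between monodromic complexes. It is the identity on complexes supported at the origin.

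The action need not preserve a given algebraic stratification. Nevertheless we have:

\begin{lema}\label{lem:subq}
Every perverse subquotient of an algebraically constructible monodromic perverse sheaf is monodromic.
\end{lema}
\begin{proof}
Let $\calC$ be the category of algebraically constructible monodromic complexes. It is triangulated and stable under ordinary truncations. It is also stable under $j^*,j_!,Rj_*,i^*,i^!$ for inclusions of invariant Zariski open and closed sets, by base change for the topological submersions $a$ and $pr$.

Let $F\in\calC$ have support $X$. Let $X^\circ$ be the set of smooth points of $X$ near which the cohomology sheaves of $F|_X$ are locally constant. It is Zariski open and dense in $X$, and it is invariant by the Lipschitz regularity theorem. On each component of $X^\circ$ the perverse truncations of $F$ are ordinary truncations. The gluing construction \cite[1.4.10]{BBD} and induction on $\dim X$ show that $\calC$ is stable under perverse truncations. Thus it contains the kernels, images and cokernels of morphisms between its perverse objects.

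Now let $F$ be perverse and $F'\subset F$. Denote by $j$ and $i$ the inclusions of $X^\circ$ and $X\setminus X^\circ$. By exactness of the functors $\mu_L$, the restriction $j^*F'$ is a shifted local system, and hence is monodromic. So the image $F''\subset F'$ of $\pH^0j_!j^*F'\to F$ belongs to $\calC$. The quotient $F'/F''$ is a subobject of $\pH^0i^!(F/F'')\in\calC$, whose support has smaller dimension. By induction $F'/F''\in\calC$. Therefore $F'$ and $F/F'$ belong to $\calC$.
\end{proof}

\subsection{Definition of the invariant}
Given a complex on a subset $\Omega\subset Y\times(0,1)$, its \emph{limit} is the complex on $Y$ obtained by taking the direct image to $Y\times[0,1)$ and restricting to $Y\times\{0\}$. For the restriction of a holomorphic family to the positive real axis, the limit is the complex of nearby cycles.

The \emph{specialization} $\Sp(F)$ of a constructible complex $F$ on $(\CC^n,0)$ is the limit of its pullback by $(z,r)\mapsto rz$. The functor $\Sp$ is exact on perverse sheaves. Its values are algebraically constructible, and monodromic for the scalar action of the unit circle \cite{Ve}.

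\begin{definition}
Let $f$ have an isolated singularity, let $j$ be the inclusion of the complement of $V(f)$, and put $\calF_f=Rj_*f^*\calL[n]$. The \emph{twisted specialization} of $f$ is $S_f=\Sp(\calF_f)$. We denote its monodromy for the scalar action by $\eta$.
\end{definition}

Every $(\calF_f)_c$ is perverse, so $S_f$ is a torsion-free perverse sheaf. If $f_d$ is the initial form of $f$, then $S_f=f_d^*\calL[n]$ outside $V(f_d)$, and there $\eta=\tau^d$.

A holomorphic change of coordinates changes $S_f$ by a linear automorphism of $\CC^n$. By finite determinacy we may therefore assume that our germs are polynomials.

\begin{lema}\label{lem:ss}
Suppose that $\eta$ is semisimple on $(S_f)_\KK$, and that $S_f$ is monodromic for a second action, with monodromy $\eta'$. Then $\eta'$ is semisimple on $(S_f)_\KK$.
\end{lema}
\begin{proof}
For all but finitely many roots of unity $c$, the automorphism $\eta$ of $(S_f)_c$ satisfies a separable polynomial, and $(\calF_f)_c$ is the intersection complex of a local system with finite monodromy. For the nearby cycles of such an intersection complex, the graded pieces of the monodromy filtration are semisimple perverse sheaves \cite{Sai}. The sheaf $(S_f)_c$ is a sheaf of nearby cycles on the deformation to the tangent space, whose monodromy is $\eta^{\pm1}$ \cite{Ve}. Hence $(S_f)_c$ is semisimple. By Lemma~\ref{lem:subq}, $\eta'$ preserves its simple summands, and so acts semisimply on it.

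Let $h\in\Lambda[y]$ be the squarefree part of the minimal polynomial of $\eta'$, with denominators cleared. Then $h(\eta')$ is nilpotent, so it vanishes on $(S_f)_c$ for infinitely many $c$. Thus it vanishes on each of the free modules $\mu_L(S_f)$, and $h(\eta')=0$.
\end{proof}

\section{Bi-Lipschitz invariance}\label{sec:lip}

Let $f$ have an isolated singularity, let $g$ be reduced, and let $\varphi$ be a bi-Lipschitz homeomorphism germ sending $V(f)$ onto $V(g)$. By the Lipschitz regularity theorem $g$ has an isolated singularity too, and if one germ is smooth so is the other. So we assume that the multiplicities $d$ of $f$ and $e$ of $g$ are at least $2$.

Since $n\geq 3$, the first homology group of each local complement is infinite cyclic, generated by a meridian. Therefore $\varphi^*g^*\calL$ is $f^*\calL$ or its dual. In the second case we replace $g(z)$ by $\overline{g(\bar z)}$ and $\varphi$ by $\overline\varphi$. Thus we may assume that $\varphi^*\calF_g\cong\calF_f$.

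By the Arzel\`a--Ascoli theorem there is a sequence $r_k\to 0$ such that the maps $\varphi_k(z)=\varphi(r_kz)/r_k$ and their inverses converge locally uniformly. The limit $\Phi$ is a bi-Lipschitz homeomorphism of $\CC^n$ fixing $0$.

Let $\widetilde\Lambda$ be the ring of sequences in $\Lambda$ modulo those which are eventually zero. For a finitely generated $\Lambda$-module $M$, the module $M\otimes\widetilde\Lambda$ consists of sequences in $M$ modulo those which are eventually zero. In particular $\widetilde\Lambda$ is faithfully flat over $\Lambda$.

\begin{prop}\label{prop:lip}
There is an isomorphism $S_f\otimes\widetilde\Lambda\cong\Phi^*(S_g\otimes\widetilde\Lambda)$.
\end{prop}
\begin{proof}
Let $F$ be the pullback of $\calF_f$ by $(z,r)\mapsto rz$, and let $T_f$ be the limit of its restriction to $\CC^n\times\{r_k:k\in\NN\}$. This is a complex of $\widetilde\Lambda$-modules. The maps $\varphi_k$ and $\Phi$ together form a homeomorphism between neighborhoods of $\CC^n\times\{0\}$ in $\CC^n\times(\{r_k\}_k\cup\{0\})$. Hence $T_f\cong\Phi^*T_g$.

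Restriction gives a morphism $S_f\otimes\widetilde\Lambda\to T_f$. Let $B$ be a ball. By constructibility, for $r_0$ small the module $H^*(B\times(0,r_0),F)$ is finitely generated and restricts isomorphically to $H^*(B\times\{r\},F)$ for every $r<r_0$. Therefore
$$H^*(B\times(0,r_0),F)\otimes\widetilde\Lambda\cong\varinjlim_{k_0}\prod_{k\geq k_0}H^*(B\times\{r_k\},F).$$
Letting $B$ shrink to a point shows that the morphism is an isomorphism on stalks. The same holds for $g$.
\end{proof}

Transport the scalar action of the target to the source by means of $\Phi$. We call it the \emph{second action}. In the same way the target carries two actions.

\begin{cor}\label{cor:two}
The sheaves $S_f$ and $S_g$ are monodromic for both actions. On each of them, denote by $\eta$ the monodromy coming from the source and by $\eta'$ the one coming from the target. Then:
\begin{enumerate}
\item $\eta$ and $\eta'$ commute, and act on all perverse subquotients;
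\item a polynomial relation between $\eta$ and $\eta'$ over $\Lambda$ holds on $S_f$ if and only if it holds on $S_g$;
\item on a generic stalk, $\eta=\tau^d$ and $\eta'=\tau^e$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $\mathcal H$ be the pullback to $\RR$ of a cohomology sheaf of $S_f$ along an orbit of the second action. By Proposition~\ref{prop:lip}, the sheaf $\mathcal H\otimes\widetilde\Lambda$ is constant. Each stalk $\mathcal H_x$ is finitely presented, so on an interval around $x$ the constant sheaf with fibre $\mathcal H_x$ maps to $\mathcal H$, inducing the identity at $x$. This map becomes an isomorphism over $\widetilde\Lambda$, and hence is an isomorphism. So $S_f$ is monodromic, and likewise $S_g$.

Assertion (1) follows from naturality of the monodromy and Lemma~\ref{lem:subq}. A relation on $S_f$ holds on $S_g\otimes\widetilde\Lambda$, hence on every $\mu_L(S_g)\otimes\widetilde\Lambda$, and hence on $S_g$. This and the symmetric argument give (2). Assertion (3) follows from Proposition~\ref{prop:lip} at a point $z$ with $f_d(z)\neq0$ and $g_e(\Phi(z))\neq 0$.
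\end{proof}

\section{The Mellin transform}

In this section $P$ is an algebraically constructible perverse sheaf of $\CC$-vector spaces on $\CC^n\times\CC^*$. The coordinates are $(z,t)$, the projection to $\CC^n$ is $\pi$, and $\calL$ is pulled back from the second factor.

\subsection{Definition and first properties}

\begin{definition}
The \emph{Mellin transform} of $P$ is $M(P)=R\pi_*(P\otimes\calL)$. We denote by $\psi_0(P)$ and $\psi_\infty(P)$ the restrictions to $t=0$ and $t=\infty$ of the direct image of $P\otimes\calL$ on $\CC^n\times\PP^1$.
\end{definition}

Let $\psi_tP$ be the usual nearby cycles at $t=0$, with monodromy $T$. Then $\psi_0(P)$ is the fibre of $\tau T-1$ acting on $\psi_tP\otimes\Lambda$. So it is the perverse sheaf $\psi_tP[-1]$, viewed as a torsion sheaf over $\Lambda$. The same holds at infinity.

\begin{lema}\label{lem:mellin}
The functor $M$ is exact on perverse sheaves. The restriction morphisms $M(P)\to\psi_0(P)$ and $M(P)\to\psi_\infty(P)$ are epimorphisms with torsion-free kernels.

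If $P$ is simple and $M(P)_\KK\neq0$, then $M(P)$ is torsion-free, its support $X$ is irreducible, and it has no non-zero subobject supported on a proper closed subset of $X$.
\end{lema}
\begin{proof}
Let $A$ be the fibre of $M(P)\to\psi_0(P)$. The complex $A_c$ is the pushforward of $P\otimes\calL_c$, extended by zero at $t=0$ and by direct image at $t=\infty$. So it is the direct image of a perverse sheaf on $\CC^n\times\CC$, and also the direct image with proper supports of a perverse sheaf on $\CC^n\times(\PP^1\setminus\{0\})$. Both projections are affine, so $A_c$ is perverse by Artin's theorem \cite[4.1]{BBD}. Hence $A$ is perverse and torsion-free. Thus $M(P)$ is perverse and maps onto $\psi_0(P)$. The argument at infinity is the same.

Let $P$ be simple with $M(P)_\KK\neq 0$. If $M(P)$ has torsion, then $G=\pH^{-1}R\pi_*(P\otimes\calL_c)$ is non-zero for some $c$. By adjunction $P$ is a quotient of $\pi^*G[1]\otimes\calL_c^{-1}$. The Mellin transform of the latter is torsion, which is a contradiction.

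Let $X$ be the closure of the projection of the support of $P$. For the inclusion $i$ of a proper closed subset of $X$, base change and exactness give $\pH^0i^!M(P)=M(\pH^0i^!P)=0$. This proves the remaining assertions.
\end{proof}

\subsection{Exponents}

\begin{definition}
An element $y\in\overline\KK$ has \emph{exponent} $w\in\mathbb Q$ if $y^N=c\,\tau^{Nw}$ for some $N\geq 1$ and $c\in\CC^*$.

Let $\rho=p/q$, with $p,q$ coprime positive integers. We say that $P$ has \emph{slope} $\rho$ if its cohomology sheaves are locally constant on the orbits of the $\CC^*$-action $(z,t)\mapsto(\lambda^qz,\lambda^pt)$.
\end{definition}

If $P$ has slope $\rho$, so do its subquotients. Let $u$ be the monodromy of $P$ for this action. Then $P\otimes\calL$ has monodromy $\tau^pu$, and so
\begin{equation}\label{eq:slope}
\eta^q=\tau^pM(u)\quad\text{on } M(P).
\end{equation}
Since $u$ is algebraic over $\CC$, all the eigenvalues of $\eta$ on $M(P)_\KK$ have exponent $\rho$.

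A second action on $\CC^n$ need not lift to a symmetry of $P$. The next proposition replaces \eqref{eq:slope} for it.

\begin{prop}\label{prop:single}
Let $P$ be simple, with $M(P)_\KK\neq0$. Suppose that $M(P)$ is monodromic for two actions, and that every eigenvalue of $R=\eta'\eta^{-1}$ on $M(P)_\KK$ has an exponent. Then all these exponents are equal. If they are zero, $R$ has only one eigenvalue.
\end{prop}
\begin{proof}
Let $X^\circ$ be the invariant open subset of the support of $M(P)$ used in Lemma~\ref{lem:subq}. There $M(P)$ is a shifted local system $\calV$ of free $\Lambda$-modules. By Lemma~\ref{lem:mellin} an endomorphism of $M(P)$ vanishing on $X^\circ$ is zero, so it is enough to study $\calV$. On a stalk of $\calV$ the automorphism $R$ is the holonomy along a loop $\gamma$, composed of two orbits. It commutes with the holonomy of every other loop.

Let $\calN$ be the simple regular holonomic $\mathcal D$-module on $X^\circ\times\CC^*$ corresponding to $P$. We regard it as a module over $\mathcal D_{X^\circ}[s]\langle t,t^{-1}\rangle$, with $s=\pm t\partial_t$. The sign is chosen so that, for $a\in\CC$, the twisted direct image $\calN/(s-a)\calN$ is the regular connection corresponding to $\calV_c$, with $c=e^{2\pi ia}$.

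The variety $X^\circ$ and the module $\calN$ are defined over a countable algebraically closed field $\Bbbk\subset\CC$. Put $\calM=\calN_\Bbbk\otimes_{\Bbbk[s]}\Bbbk(s)$. For $a\notin\Bbbk$, its base change by $s\mapsto a$ is $\calN/(s-a)\calN$. So $\calM$ is a non-zero vector bundle with connection over the field of constants $\Bbbk(s)$. The operator $t$ acts on it semilinearly with respect to a shift of $s$ by $\pm 1$. Since $\calN$ is simple, $\calM$ has no proper non-zero subconnection stable under $t^{\pm1}$. Therefore $\calM$ is the sum of the shifts of one simple subconnection. Over $\overline{\Bbbk(s)}$ the composition factors of this subconnection are Galois conjugate.

Choose one of these factors. It is defined over the function field of a smooth irreducible curve $C$, provided with a non-constant function $s$. After shrinking $C$ it gives an algebraic family of connections $\calE_b$ on $X^\circ$, with $b\in C$. We have shown the following. For $b\in C(\CC)\setminus C(\Bbbk)$ the connection $\calE_b$ is a simple factor of $\calN/(s-s(b))\calN$. Conversely, for $a\notin\Bbbk$ every simple factor of $\calN/(s-a)\calN$ is some $\calE_b$ with $s(b)\in a+\ZZ$.

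Let $r(b)$ be the trace of the holonomy of $\calE_b$ along $\gamma$, divided by the rank. This is a holomorphic function on $C$. For $b\notin C(\Bbbk)$ the holonomy is the scalar $r(b)$, by Schur's lemma. By hypothesis $R$ is annihilated by a finite product of polynomials $y^N-c_j\tau^{a_j}$. Hence
$$\prod_j\bigl(r^N-c_je^{2\pi ia_js}\bigr)=0$$
on $C$, and one factor, say the first, vanishes identically. It follows that, for all but countably many $c$, every eigenvalue of $R$ on $\calV_c$ satisfies $y^N=c_1c^{a_1}$. So $R^N-c_1\tau^{a_1}$ is nilpotent on $\calV$. If $a_1=0$ then $r$ is constant, and $R-r$ is nilpotent.
\end{proof}

\subsection{A lower bound for the nearby cycles}

\begin{prop}\label{prop:ineq}
Let $P$ have slope $\rho$, with $M(P)_\KK\neq0$. There is an irreducible conic Lagrangian variety $L\subset T^*\CC^n$ such that
$$\dim_\CC\mu_L(\psi_0(P))\ \geq\ \rho\,\dim_\KK\mu_L(M(P)_\KK)\ >\ 0.$$
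\end{prop}

Before the proof we express both characteristic cycles in terms of $\Ch(P)=\sum_\alpha n_\alpha L_\alpha$, where $n_\alpha>0$. Write the covectors on $\CC^n\times\CC^*$ as $\xi\,dz+s\,dt/t$. Each $L_\alpha$ is the conormal variety of a subvariety invariant under the weighted action. So on $L_\alpha$ we have
\begin{equation}\label{eq:lag}
\xi\,dz+s\,\frac{dt}{t}=0,\qquad \xi\cdot z+\rho s=0.
\end{equation}
By the second equation, forgetting $s$ embeds $L_\alpha$ in $T^*\CC^n\times\CC^*$. Let $W_\alpha$ be its closure in $T^*\CC^n\times\PP^1$, and let $pr$ be the projection to $T^*\CC^n$. The variety $W_\alpha$ has dimension $n+1$, and $s$ is a regular function on it. Call $\alpha$ \emph{essential} if this function is not identically zero. Then
\begin{align}
\Ch(\psi_0(P))&=\sum_\alpha n_\alpha\,pr_*[W_\alpha\cap\{t=0\}],\label{eq:cc1}\\
\Ch(M(P)_\KK)&=\sum_{\alpha\text{ essential}}n_\alpha\,pr_*[W_\alpha\cap\{s=0\}],\label{eq:cc2}
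\end{align}
where the intersections are taken as divisors.

These are Ginzburg's formulas \cite[\S\S 3, 5, 9]{Gi}. The first says that the characteristic cycle of the nearby cycles is the limit of the conormal cycles of the fibres of $t$. For the second, the direct image of $P\otimes\calL_\KK$ on $\CC^n\times\PP^1$ has characteristic cycle $\lim_{a\to0}(\Ch(P)-a\,dt/t)$. For $a\neq0$ the translated cycle is closed in $T^*(\CC^n\times\PP^1)$: along an arc converging to a point over $t=0$ or $t=\infty$, the first form in \eqref{eq:lag} would have non-zero residue. The pushforward of this cycle to $T^*\CC^n$ is $\sum n_\alpha pr_*[L_\alpha\cap\{s=a\}]$. Since pushforward commutes with specialization of cycles, we obtain \eqref{eq:cc2}.

\begin{proof}[Proof of Proposition~\ref{prop:ineq}]
By \eqref{eq:cc2} there are essential indices. Project the union of the essential $W_\alpha$ to the space of the variable $\xi$, and let $Z$ be an irreducible component of the closure of the image. Over a generic point of $Z$, only those essential $W_\alpha$ which dominate $Z$ are present.

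Consider one of them, and put $\kappa=t^q/s^p$. Differentiating the second equation in \eqref{eq:lag} and using the first gives
\begin{equation}\label{eq:legendre}
z\,d\xi=-\rho\,ds+s\,\frac{dt}{t}=\frac{s}{q}\,\frac{d\kappa}{\kappa}.
\end{equation}
So $\kappa$ is locally constant on the generic fibres of $W_\alpha\to Z$, and defines a multivalued algebraic function on $Z$. Let $\kappa_j$ be its branches on a small ball $Z_0$ around a generic point. By \eqref{eq:legendre}, over $Z_0$ the variety $W_\alpha$ is contained in the union of the sets
$$W^j=\Bigl\{(z,\xi,t,s):\ \xi\in Z_0,\quad z|_{T_\xi Z}=\frac sq\,d\log\kappa_j,\quad t^q=\kappa_j(\xi)s^p\Bigr\}.$$
Each $W^j$ is irreducible of dimension $n+1$. Hence, over $Z_0$, the variety $W_\alpha$ is a union of some of them.

The normalization of $W^j$ is obtained by putting $s=\lambda^q$ and $t=\kappa_j^{1/q}\lambda^p$. The divisor $\lambda=0$ projects isomorphically onto $\{(z,\xi):\xi\in Z_0,\ z|_{T_\xi Z}=0\}$. Let $L$ be the Zariski closure of this set. Each $W^j$ contributes $qn_\alpha$ to the multiplicity of $L$ in \eqref{eq:cc2}, and $pn_\alpha$ to its multiplicity in \eqref{eq:cc1}. The non-essential indices contribute only to \eqref{eq:cc1}, and their contribution is non-negative.
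\end{proof}

\section{Decomposition into levels}\label{sec:levels}

Let $f$ be a polynomial with an isolated singularity of multiplicity $d$ at the origin, and put $F(z,r)=f(rz)$. The purpose of this section is to build $S_f$ from Mellin transforms.

\begin{lema}\label{lem:hardt}
There are rational numbers $d=\rho_1<\dots<\rho_l$ with the following property. For every closed ball $B\subset\CC^n$, every sufficiently small $\delta>0$, and then every sufficiently small $r>0$, the function $|F(\cdot,r)|:B\to\RR$ is bounded by $\delta^{-1}r^d$, and is a trivial fibration over each of the intervals
$$[\delta^{-1}r^{\rho_{i+1}},\delta r^{\rho_i}]\quad(1\leq i<l),\qquad (0,\delta r^{\rho_l}].$$
\end{lema}
\begin{proof}
By Hardt's theorem \cite[9.3]{BCR}, the function is a trivial fibration over the intervals between finitely many values, which depend semialgebraically on $(B,r)$. For fixed $B$ and small $r$, each non-zero value is a Puiseux series in $r$ satisfying an equation of degree bounded independently of $B$. So only finitely many leading exponents occur. We add $d$ to them, and discard the smaller ones because $|F|=O(r^d)$ on $B$.
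\end{proof}

Put $\rho_0=0$ and $\rho_{l+1}=\infty$. For $0<a<b\leq\infty$, rational or infinite, let $S(a,b)$ be the limit of $F^*\calL[n]$ on
$$\Omega(a,b)=\{(z,r):r^b<|F(z,r)|<r^a\},$$
where $r^\infty=0$. Its stalk at $x$ is the cohomology of the slice of $\Omega(a,b)$ at a small $r$, inside a small closed ball around $x$. By Lemma~\ref{lem:hardt}, the complexes
$$\beta_i=S(a,b),\qquad S_i=S(a,\infty)\qquad(\rho_i<a<b<\rho_{i+1})$$
do not depend on $a$ and $b$. Moreover $\beta_0=0$, $S_0=S_f$ and $S_l=\beta_l$.

\begin{definition}
The \emph{level sheaf} $P_i$ on $\CC^n\times\CC^*$ is the limit of the constant sheaf $\CC[n]$ on $\{(z,t,r):f(rz)=r^{\rho_i}t\}$.
\end{definition}

If $\rho_i=p/q$, then $P_i$ is the sheaf of nearby cycles at $v=0$ of the family of $n$-dimensional manifolds $f(v^qz)=v^pt$. So it is perverse. It has slope $\rho_i$, because the family is invariant under $(z,t,v)\mapsto(\lambda^qz,\lambda^pt,\lambda^{-1}v)$.

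\begin{lema}\label{lem:ident}
Let $\rho_{i-1}<a<\rho_i<b<\rho_{i+1}$. The diagram of restrictions $\beta_{i-1}\leftarrow S(a,b)\to\beta_i$ is isomorphic to $\psi_\infty(P_i)\leftarrow M(P_i)\to\psi_0(P_i)$.
\end{lema}
\begin{proof}
Embed $\Omega(a,b)$ in $\CC^n\times\PP^1\times(0,1)$ by $t=F/r^{\rho_i}$. Let $\Theta$ be the limit of $F^*\calL[n]$ on $\CC^n\times\PP^1$. By properness, $S(a,b)$ is the direct image of $\Theta$ on $\CC^n$. Near a point with $t\in\CC^*$ and $r=0$ the inequalities defining $\Omega(a,b)$ are automatic. So $\Theta$ restricts to $P_i\otimes\calL$ over $\CC^*$.

Up to the shift by $n$, the stalk of $\Theta$ at $(x,0)$ is the twisted cohomology of
$$B\cap\{r^b<|F|\leq\delta r^{\rho_i}\},$$
where $B$ is a small closed ball around $x$, then $\delta$ is small, and then $r$ is small. The stalk of the direct image of $P_i\otimes\calL$ is $H^*(B\times\{|t|=\delta\},P_i\otimes\calL)$, which is the twisted cohomology of $B\cap\{|F|=\delta r^{\rho_i}\}$. By Lemma~\ref{lem:hardt}, restriction from the first to the second is an isomorphism.

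For $\rho_i<a'<b$, the region $\Omega(a',b)$ converges to $t=0$. Restriction to it gives a morphism $\Theta|_{t=0}\to\beta_i$, which is an isomorphism by the same lemma. The same arguments apply at $t=\infty$. Thus $\Theta$ is the direct image of $P_i\otimes\calL$, and its restrictions to $t=0$ and $t=\infty$ are $\beta_i$ and $\beta_{i-1}$.
\end{proof}

\begin{prop}\label{prop:levels}
The complexes $S_i$, $\beta_i$ and $M(P_i)$ are perverse quotients of $S_f$. Moreover:
\begin{enumerate}
\item each restriction $S_{i-1}\to S_i$ is an epimorphism, whose kernel $A_i$ is torsion-free and satisfies $(A_i)_\KK=M(P_i)_\KK$;
\item $\psi_0(P_i)$ is a quotient of $S_i$;
\item $S_l$ is torsion, and $(\tau-1)S_l$ is supported at the origin.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:ident}, the Mayer--Vietoris triangle reads
$$S_{i-1}\to M(P_i)\oplus S_i\to\beta_i\xrightarrow{+1}.$$
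By Lemma~\ref{lem:mellin}, $M(P_i)$ maps onto $\beta_i$ with torsion-free kernel, and it maps onto $\beta_{i-1}$. Suppose that $S_i$ is perverse and maps onto $\beta_i$; this holds for $i=l$. Then $S_{i-1}$ is the fibre product of $M(P_i)$ and $S_i$ over $\beta_i$ in the category of perverse sheaves. It maps onto both factors, and hence onto $\beta_{i-1}$. The kernel of $S_{i-1}\to S_i$ is the kernel of $M(P_i)\to\beta_i$, and $\beta_i$ is torsion. Descending induction gives all the assertions except the one about the support.

For that one, observe that restriction to $F=0$ gives a morphism $S_l\to\Sp(\calF_f|_{V(f)})$. It is an isomorphism on stalks. Indeed, for a compact ball $B$ and fixed $r$, the cohomology of $B\cap\{F=0\}$ with coefficients in the pullback of $\calF_f$ is the direct limit of that of the tubes $B\cap\{|F|<u\}$ as $u\to0$. By Lemma~\ref{lem:hardt} the tubes with $u\leq\delta r^{\rho_l}$ already compute this limit.

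Now $\calF_f|_{V(f)}$ is the perverse sheaf of nearby cycles of $f$. At a smooth point of $V(f)$ it is the shifted constant sheaf with fibre $\Lambda/(\tau-1)$. Since the singularity is isolated, the image of $\tau-1$ is supported at the origin. The functor $\Sp$ is exact and preserves this property.
\end{proof}

In particular, by \eqref{eq:slope}, every eigenvalue of $\eta$ on $(S_f)_\KK$ has an exponent, which is at least $d$. The eigenvalues on $(S_i)_\KK$ have exponents greater than $\rho_i$.

\section{Comparison of the two monodromies}

We return to the situation of Section~\ref{sec:lip}. No semisimplicity of the carousels is assumed in the next theorem.

\begin{theo}\label{th:dich}
Let $f$ and $g$ be ambient bi-Lipschitz equivalent isolated singularities, and put $R=\eta'\eta^{-1}$. Suppose that $R$ is the identity on its generalized eigenspace for the eigenvalue $1$ in $(S_f)_\KK$. Then $R=1$, and $f$ and $g$ have the same multiplicity.
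\end{theo}
\begin{proof}
Let $\Sigma\subset\overline\KK^2$ be the finite set of joint eigenvalues of $(\eta,\eta')$ on $(S_f)_\KK$. By Corollary~\ref{cor:two}(2), both $\Sigma$ and the hypothesis are the same for $S_g$. Apply Proposition~\ref{prop:levels} to both germs. For $(y,y')\in\Sigma$, the elements $y$ and $y'$ have exponents $\rho\geq d\geq2$ and $\rho'\geq e\geq 2$.

Suppose that $R\neq1$. By hypothesis there are pairs in $\Sigma$ with $y\neq y'$. Choose one for which $\max(\rho,\rho')$ is largest. Exchanging $f$ and $g$ if necessary, we may assume that $\rho\geq\rho'$. Write $\rho=\rho_i$ and $w=\rho-\rho'$, and consider
$$E=(\tau-1)(R-1).$$
It acts on every subquotient of $S_f$ and commutes with the morphisms between them.

\smallskip
\textsc{Claim}: $E$ vanishes on $\psi_0(P_i)$.

\smallskip
On $(S_i)_\KK$ the exponents of $\eta$ are greater than $\rho$. By the choice of $(y,y')$, the only eigenvalue of $R$ there is $1$. By hypothesis $R=1$ on $(S_i)_\KK$. So the image of $E$ on $S_i$ is torsion.

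On the other hand $E=0$ on $S_l$, since $(\tau-1)S_l$ is supported at the origin, where both monodromies are the identity. So the image of $E$ on $S_i$ is contained in the kernel of $S_i\to S_l$. This kernel is an iterated extension of $A_{i+1},\dots,A_l$, and is therefore torsion-free. We conclude that $E=0$ on $S_i$, and hence on its quotient $\psi_0(P_i)$. This proves the claim.

\smallskip
The pair $(y,y')$ occurs in $M(P_i)_\KK$. By exactness it occurs in $M(P)_\KK$ for some simple subquotient $P$ of $P_i$. By the claim, $E=0$ on $\psi_0(P)$. Let $L$ be the Lagrangian variety given by Proposition~\ref{prop:ineq} for $P$. By Lemma~\ref{lem:mellin}, the module $Q=\mu_L(M(P))$ is free, of some rank $m>0$, and $\mu_L(\psi_0(P))$ is a quotient of $Q/EQ$. Hence
\begin{equation}\label{eq:lower}
\dim_\CC Q/EQ\geq\rho\, m.
\end{equation}

By Proposition~\ref{prop:single}, all the eigenvalues of $R$ on $Q$ have exponent $-w$. If $w>0$, then $\det(R-1)=\prod_{j=1}^m(c_j\tau^{-w}-1)$ with $c_j\in\CC^*$. This is a Laurent polynomial whose extreme degrees are $-wm$ and $0$. If $w=0$, the only eigenvalue is the constant $y'/y\neq1$, and $\det(R-1)$ is a non-zero constant. In both cases $\det E$ has exactly $(1+w)m$ zeros in $\CC^*$, counted with multiplicity. Therefore
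$$\dim_\CC Q/EQ=(1+w)m.$$
Together with \eqref{eq:lower} this gives $\rho\leq1+\rho-\rho'$, that is, $\rho'\leq1$. This contradicts $\rho'\geq 2$.

So $R=1$. By Corollary~\ref{cor:two}(3) we get $\tau^d=\tau^e$.
\end{proof}

\begin{cor}\label{cor:ss}
Let $f$ have an isolated singularity, and suppose that $\eta$ is semisimple on $(S_f)_\KK$. Then every reduced germ which is ambient bi-Lipschitz equivalent to $f$ has the multiplicity of $f$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:ss}, $\eta'$ is semisimple too. Since it commutes with $\eta$, the quotient $R$ is semisimple, and Theorem~\ref{th:dich} applies.
\end{proof}

\section{Germs with semisimple carousels}

Theorem~\ref{th:main} follows from Corollary~\ref{cor:ss} and the next proposition.

\begin{prop}
If $f$ has semisimple carousels, then $\eta$ is semisimple on $(S_f)_\KK$.
\end{prop}
\begin{proof}
We work over $\KK$. The eigenvalues of $\eta$ have positive exponents, so $\eta-1$ is invertible. Hence every subquotient $G$ of $(S_f)_\KK$ has zero stalk and costalk at the origin, and so does its restriction to any linear subspace.

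Let $H$ be generic of dimension $k$, let $\ell$ be generic, and put $Y=H\cap\{\ell=1\}$. The complex $G|_H[k-n]$ is perverse outside the origin by transversality, and hence everywhere. As its stalk at $0$ vanishes, $R\Gamma(Y,G)$ is, up to a fixed shift, its Morse module at the origin. Thus $G\mapsto H^*(Y,G)$ is an exact functor on these subquotients.

For generic $H$ we have $(S_f)_\KK|_H=(S_{f|_H})_\KK$. This holds outside the origin by transversality, and both stalks at the origin are zero. Moreover a complex and its specialization have the same Morse modules at the origin, as local systems on the generic covectors: both are given by the microlocalization \cite[\S\S 4.3, 8.6]{KS}. Therefore $H^*(Y,(S_f)_\KK)$ is, up to a shift, the twisted cohomology of $C_k$, and $\eta$ acts on it as the carousel.

Suppose that the nilpotent part of $\eta$ has a non-zero image $I$. Its support is a cone of positive dimension. Choose $k$ so that $Y$ meets this support in a non-empty finite set. Then $H^*(Y,I)\neq0$. By exactness, the $k$-th carousel has a non-zero nilpotent part.
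\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We check that the carousels are semisimple. For $k=1$ this is clear. For $k\geq2$, non-degeneracy means that $f$ has only Morse critical points on the slice $H\cap B\cap\{\ell=\epsilon\}$, with critical values $c_j\epsilon^{\rho_j}(1+o(1))$ whose leading terms are pairwise distinct.

Push the shifted constant sheaf of the slice forward by $f$ to a disc. Only one perverse cohomology sheaf $G$ of the result is singular, and its vanishing cycles have rank one at each critical value. A complex local system on an annulus has no cohomology after twisting by $\calL_\KK$. So the twisted cohomology of $C_k$ is that of $G\otimes\calL_\KK$ on the punctured disc. For the same reason, cutting the disc along circles $|t|=|\epsilon|^\sigma$ which separate the different $\rho_j$ splits this cohomology as a direct sum over annuli. The carousel preserves the splitting.

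Consider the annulus with $\rho_j=p/q$, and let $\epsilon$ turn $q$ times. Since the leading terms are distinct, the motion of the critical values is isotopic to $p$ full rigid rotations. So the $q$-th power of the carousel on this summand is $\tau^pu$, where $u$ is induced by an automorphism of the perverse sheaf $G$ on the annulus. The nilpotent part of this automorphism vanishes on the rank one spaces of vanishing cycles. Hence its image is a shifted local system, which has no twisted cohomology. Thus $u$ is semisimple, and so is the carousel.
\end{proof}

Sometimes it is simpler to apply Corollary~\ref{cor:ss} directly.

\begin{example}\rm
Let $f=\det+h$ on the space of $3\times3$ matrices, with $h$ a generic quartic form. The tangent cone is singular along the $5$-dimensional cone $Z$ of matrices of rank at most one. Its Milnor fibre $SL_3(\CC)$ has Euler characteristic zero. So the results of \cite{FS,Sa26} do not apply.

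Near a point of $Z\setminus\{0\}$, the Morse lemma with parameters writes $r^{-3}f(rz)$ as the sum of a non-degenerate quadratic form in the normal variables and $r(h|_Z+O(r))$. It follows that $(S_f)_\KK$ has stalks of rank one on $\{\det\neq0\}$ and on $Z\setminus V(h)$, with exponents $3$ and $4$, and zero stalks elsewhere. Each of the two generalized eigenspaces of $\eta$ is thus the extension by zero of a shifted rank one local system. So $\eta$ is semisimple.
\end{example}

\section{Final Remarks and Open Questions}

The isolated singularity enters the comparison of the monodromies through Proposition~\ref{prop:levels}(3). For a homogeneous polynomial with non-isolated singularities there is only one level, and nothing in our argument forces $R$ to act trivially on its vanishing cycles. So the method does not treat the tangent cone alone.

The hypothesis of Theorem~\ref{th:dich} is needed for the Claim. If the Jordan blocks of $R$ with eigenvalue $1$ have size at most $j$, the same proof applies with $E=(\tau-1)(R-1)^j$. It shows that the chosen pair of distinct eigenvalues satisfies $\rho-1\leq j(\rho-\rho')$, which is a contradiction in general only for $j=1$. A positive answer to the following question would prove the metric Zariski conjecture for all isolated hypersurface singularities.

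\begin{problem}
Given two ambient bi-Lipschitz equivalent isolated singularities, can the equivalence be chosen so that $R$ has no non-trivial Jordan block with eigenvalue $1$?
\end{problem}

\end{document}
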